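\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\mathcal{SU}_C(2)}
\newcommand{\PD}{\P_D^{3g-2}}
\newcommand{\PN}{\P_N^{2g-2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MGIT}{\M_{0,2g}^{\operatorname{GIT}}}
\newcommand{\Rlin}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tto}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ext}{Ext}
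\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{The hyperelliptic theta map as a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of semistable rank 2 bundles with trivial determinant on a hyperelliptic curve of genus $g\geq 3$ is birationally fibered over $\P^g$ in GIT quotients $(\P^1)^{2g}/\!/\PGL_2$. Bolognesi and Fern\'andez Vargas proved that on a general fiber the theta map is an osculating projection followed by a birational map. We give a short elementary proof by writing the theta divisor as a determinant of size $2g$. The proof shows that the birational map is linear, which they had obtained in genus 3. We also recover directly the fibration in Kummer varieties inside the ramification locus.
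\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a hyperelliptic curve of genus $g\geq 3$ over $\CC$, with involution $i$, and denote by $\SU$ the moduli space of semistable rank 2 bundles on $C$ with trivial determinant. For each such bundle $E$, the line bundles $L\in\Pic^{g-1}(C)$ with $h^0(E\otimes L)\neq 0$ form a determinantal divisor $\theta(E)$ in the linear system $|2\Theta|$ \cite{raynaud,beauville88}. This defines the theta map
\[
\theta:\SU\longrightarrow|2\Theta|.
\]
It is the quotient by the involution $E\mapsto i^*E$, followed by an embedding \cite{DR,beauville88}.

Building on the non-hyperelliptic case \cite{AB}, Bolognesi and Fern\'andez Vargas \cite{BF} (see also \cite{FV}) described this double cover in terms of the quotient $\MGIT=(\P^1)^{2g}/\!/\PGL_2$. The purpose of this paper is to give a simpler proof of their description.

As in \cite{BF}, fix a general effective divisor $D$ of degree $g$. The extensions of $\O(D)$ by $\O(-D)$ are parametrized by $\PD=|K+2D|^*$. This space contains a copy of $C$ and carries a classifying map $f_D:\PD\tto\SU$. A divisor $N=p_1+\dots+p_{2g}\in|2D|$ spans a subspace $\PN\subset\PD$.

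\begin{proposition}[\cite{AB,BF}]\label{prop:fibration}
There is a dominant map $p_D:\SU\tto|2D|\cong\P^g$ such that, for general $N$:
\begin{enumerate}
\item the fiber $p_D^{-1}(N)$ is birational to $\MGIT$, and $f_D$ restricts to a dominant map from $\PN$ to this fiber;
\item the general fibers of the resulting map $h_N:\PN\tto\MGIT$ are rational normal curves through $p_1,\dots,p_{2g}$, and they form the universal pointed curve over an open subset of $\MGIT$.
\end{enumerate}
\end{proposition}

The lines joining conjugate points of $C$ meet $\PN$ along a curve $\Gamma$, which $h_N$ contracts to a point $P\in\M_{0,2g}$. Let $\Lambda$ be the space of hyperplane sections of $\MGIT$ with multiplicity at least $g-2$ at $P$. The associated map $\kappa:\MGIT\tto\P(\Lambda^*)$ is the projection from the $(g-3)$-osculating space at $P$, studied by Kumar \cite{kumar}.

\begin{thmx}\label{th:A}
For general $N\in|2D|$, the restriction of $\theta$ to $p_D^{-1}(N)$ is the osculating projection $\kappa$ centered at $P=h_N(\Gamma)$, followed by a linear embedding $\P(\Lambda^*)\hookrightarrow|2\Theta|$.
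\end{thmx}

The main theorem of \cite{BF} is this statement with a birational map in place of the linear embedding. Their second theorem concerns the ramification. Let $C_P$ be the curve of genus $g-1$ that doubly covers $\P^1$ with branch points the configuration $P$.

\begin{thmx}\label{th:B}
Some irreducible component of the ramification locus of $\theta$ dominates $|2D|$, and its fiber over a general $N$ is birational to the Kummer variety $\Kum(C_P)=\Jac(C_P)/\pm1$.
\end{thmx}

The last statement is proved in \cite{BF} for $g=3$. For $g=4,5$ it is shown there that one linear system contains the other and that the base loci agree as sets.

\begin{thmx}\label{th:C}
For every $g\geq3$ and general $N$, the linear system defining $\theta\circ f_D$ restricts on $\PN$ to the one defining $\kappa\circ h_N$.
\end{thmx}

The argument of \cite{BF} starts from Bertram's linear system on $\PD$. It passes through secant varieties, Kapranov's model of $\overline{\M}_{0,n}$ and Cremona transformations, and ends by comparing two Stein factorizations, using that $\theta$ and $\kappa$ both have degree 2. Our proof of Theorem \ref{th:A} needs none of these results. On a fiber of $p_D$, the map $\theta$ is given by determinants of size $2g$. At $P$ the matrices have rank at most $g+2$, so the determinants lie in $\Lambda$. They have at least $2^{g-1}$ different leading monomials, while $\dim\Lambda\leq2^{g-1}$. Hence they span $\Lambda$.

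Several ingredients have a history. The parametrization of the fibers by elementary transformations appears in \cite[Theorem 1.1]{AB}; see \cite{BB} for higher rank, and \cite{HL} for Tyurin's construction in genus 2. Related determinantal equations for theta divisors are used in \cite{BV}. The equality $\dim\Lambda=2^{g-1}$ goes back to Coble \cite{coble}, who also found the Kummer variety as the fixed locus of a Cremona involution; see \cite[\S4]{dolgachev}, and \cite{AFKM} for the interpretation by elementary transformations on $\P^1$. Our proof of the upper bound is an elementary form of the fusion rule for $\SL_2$ conformal blocks of level two, in the polynomial model found in \cite{looijenga}. The count of leading monomials was suggested by Coble's reducible members of $\Lambda$ and by the sagbi bases of \cite{SX}.

\begin{notation}
We write $x:C\to\P^1$ for the double cover and $H=x^*(\infty)$. Thus $K\sim(g-1)H$, and for $0\le k\leq g$ the sections of $\O(kH)$ are the polynomials in $x$ of degree at most $k$. We call $N$ \emph{admissible} if $N+i(N)$ is reduced. The values $a_j=x(p_j)$ are then distinct, and we choose $x$ so that they are finite. We put $a=(a_1,\dots,a_{2g})$ and $\one=(1,\dots,1)$.

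If $2D\not\sim gH$, a general $N\in|2D|$ is admissible. Indeed, $|2D|$ has no base points, and its members containing a fiber of $x$ form a family of dimension $1+\dim|2D-H|=g-1$. From now on $N$ is admissible.
\end{notation}

\section{Moduli of points on the line}\label{sec:points}

\subsection{Invariants and Kumar's linear systems}\label{sec:invariants}

The sections of $\O(1,\dots,1)$ on $(\P^1)^n$ are the polynomials in $z_1,\dots,z_n$ of degree at most one in each variable. Let $W_n(m)$ be the space of those that are homogeneous of degree $(n-m)/2$ and invariant under the translations $z\mapsto z+t\one$. These are the highest weight vectors of weight $m$ for $\SL_2$. So $W_n(m)=0$ for $m<0$, and $W:=W_{2g}(0)$ is the space of invariants, which embeds $\MGIT$ in $\P(W^*)$ \cite{DO}.

Let $a\in\CC^{2g}$ have distinct coordinates, and put
\[
\Lambda_a=\{F\in W \mid F \text{ has multiplicity at least } g-2 \text{ at } a\}.
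\]
The quotient map is smooth at $a$, so $\Lambda_a$ defines the $(g-3)$-osculating projection centered at the point $[a]\in\M_{0,2g}$.

This agrees with Kumar's description. He uses the system $\Omega$ of forms of degree $g-1$ on $\P^{2g-3}$ with multiplicity $g-2$ at $2g-1$ general points. Taking these to be the coordinate points of $\P(\CC^{2g-1}/\CC\one)$, we get $\Omega=W_{2g-1}(1)$. By the Clebsch--Gordan rule, setting $z_{2g}=\infty$ (that is, taking the coefficient of $z_{2g}$) identifies $W$ with $\Omega$. Then $\Lambda_a$ becomes the subsystem with one more point of multiplicity $g-2$.

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
For general $a$ we have $\dim\Lambda_a\leq2^{g-1}$.
\end{lemma}

\begin{proof}
Put $T_n=\sum_{j\leq n}a_j\,\partial/\partial z_j$. For $F\in W$, the term of degree $g-k$ of $F(a+z)$ is $T_{2g}^kF/k!$. Hence $\Lambda_a$ is the kernel of $T_{2g}^3$ on $W$.

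For $-1\leq m\leq3$, let $d_n(m)$ be the dimension of the kernel of $T_n^{3-m}$ on $W_n(m)$, for general $a$. Then $d_n(-1)=d_n(3)=0$ and $d_1(1)=1$. We claim that
\begin{equation}\label{eq:fusion}
d_n(m)\leq d_{n-1}(m-1)+d_{n-1}(m+1)\qquad(0\leq m\leq2).
\end{equation}
Write $r=3-m$, $T=T_{n-1}$, $a_n=1/\varepsilon$ and $F=F_0+z_nF_1\in W_n(m)$, with $F_0,F_1$ independent of $z_n$. The equation $T_n^rF=0$ says that $T^rF_1=0$ and $\varepsilon T^rF_0+rT^{r-1}F_1=0$. It therefore implies
\[
T^{r+1}F_0=0,\qquad \varepsilon T^rF_0+rT^{r-1}F_1=0.
\]
The space of solutions $F\in W_n(m)$ of this linear system is no larger for general $\varepsilon$ than for $\varepsilon=0$. For $\varepsilon=0$, the polynomial $F_1=\partial F/\partial z_n$ lies in the kernel of $T^{r-1}$ on $W_{n-1}(m+1)$. If moreover $F_1=0$, then $F=F_0$ lies in the kernel of $T^{r+1}$ on $W_{n-1}(m-1)$. This proves \eqref{eq:fusion}.

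Applying \eqref{eq:fusion} twice gives $d_n(1)\leq2d_{n-2}(1)$, so $d_{2g}(0)\leq d_{2g-1}(1)\leq2^{g-1}$.
\end{proof}

\section{The fibration over $|2D|$}\label{sec:fibration}

In this section we prove Proposition \ref{prop:fibration} and locate the point $P$.

\subsection{Elementary transformations}

Let $U\subset\SU$ be the open set of stable bundles $E$ such that $H^0(E(D))$ has a basis of two sections $s_1,s_2$ with $s_1\wedge s_2\neq0$. The map $p_D:U\to|2D|$ of \cite{AB,BF} sends $E$ to the divisor of $s_1\wedge s_2$. Its fibers will always be taken in $U$.

We view a point $t\in\P^1$ as a line in $\CC^2$, spanned by $(t,1)$ when $t$ is finite. For $z\in(\P^1)^{2g}$, let $E_z(-D)\subset\O^2$ be the sheaf of sections whose value at $p_j$ lies in $z_j$ for all $j$. For $z\in\CC^{2g}$ this reads
\begin{equation}\label{eq:Ez}
0\to E_z(-D)\to\O^2\to\O_N\to0,\qquad (u,v)\mapsto\bigl(u(p_j)-z_jv(p_j)\bigr)_j.
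\end{equation}
Since $N\sim2D$, the bundle $E_z$ has trivial determinant. Twisting by $\O(N)$ identifies $E_z(D)$ with the sheaf of $\CC^2$-valued functions having at most simple poles along $N$, with polar part at $p_j$ in the line $z_j$.

Let $Z\subset(\P^1)^{2g}$ be the open set defined by two conditions:
\begin{enumerate}
\item[(i)] no $g$ of the $z_j$ coincide;
\item[(ii)] no non-zero $s\in\CC[x]^2$ of degree at most $g-1$ has $s(a_j)\in z_j$ for all $j$.
\end{enumerate}
Condition (ii) holds when $g$ of the $z_j$ are $0$ and the others are $\infty$. So each condition holds for general $z$, and $Z/\PGL_2$ is a dense open subset of $\MGIT$.

\begin{lemma}\label{lem:fiber}
We have $E_z\in U$ if and only if $z\in Z$. The map $z\mapsto E_z$ induces a bijective, hence birational, morphism $Z/\PGL_2\to p_D^{-1}(N)$.
\end{lemma}

\begin{proof}
By Riemann--Roch and duality, $h^0(E_z(D))=2+h^0(E_z(K-D))$. So (ii) says that the only sections of $E_z(D)$ are the constants. Assume this. A line subbundle of $E_z(D)$ of degree at least $g$ has a section, so it is the saturation of a constant $c\neq0$. The degree of that saturation is the number of zeros of $c$ as a section of $E_z(D)$, which is the number of $j$ with $c\in z_j$. Thus $E_z$ is stable exactly when (i) holds. The wedge of two independent constants has divisor $N$, so in that case $E_z\in p_D^{-1}(N)$.

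Conversely, let $p_D(E)=N$. A basis of $H^0(E(D))$ gives an inclusion $\O^2\subset E(D)$ with cokernel $\O_N$. This is the inclusion $\O^2\subset E_z(D)$ for a unique $z$, and changing the basis moves $z$ through its $\PGL_2$-orbit.
\end{proof}

\subsection{The classifying map}

Consider the sequence $0\to\O(-N)\to\O\to\O_N\to0$ and its coboundary
\[
\delta:\CC^{2g}=H^0(\O_N)\to H^1(\O(-N))\cong\Ext^1(\O(D),\O(-D)).
\]
The kernel of $\delta$ is $\CC\one$, and Serre duality gives
\begin{equation}\label{eq:residue}
\langle\delta(z),\omega\rangle=\sum_jz_j\Res_{p_j}\omega\qquad\text{for }\omega\in H^0(K+N).
\end{equation}
So $\delta$ identifies $\P(\CC^{2g}/\CC\one)$ with $\PN$, and the $j$-th coordinate point with $p_j$.

\begin{proof}[Proof of Proposition \ref{prop:fibration}]
By \eqref{eq:Ez}, the sheaf $E_z(-D)$ is the pull-back of the extension $0\to\O(-N)\to\O\to\O_N\to0$ along $z:\O\to\O_N$. This pull-back has class $\delta(z)$, so $f_D$ sends $\delta(z)$ to $E_z$. Together with Lemma \ref{lem:fiber}, this proves (1). It also shows that $h_N$ sends the class of $z$ modulo affine transformations to its class modulo $\PGL_2$.

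A M\"obius transformation is either affine, or $\zeta\mapsto1/(\zeta-t)$ followed by an affine map. So if the $z_j$ are distinct, the fiber of $h_N$ over $[z]$ has closure the curve
\[
\Gamma_z:\quad t\longmapsto\delta\Bigl(\frac1{z_1-t},\dots,\frac1{z_{2g}-t}\Bigr).
\]
After clearing denominators, the coordinates are the polynomials $\prod_{k\neq j}(z_k-t)$. They are independent and have the same leading term, so their differences span the polynomials of degree at most $2g-2$. Hence $\Gamma_z$ is a rational normal curve. It passes through $p_j$ at $t=z_j$, so the parametrization identifies $(\P^1;z_1,\dots,z_{2g})$ with $(\Gamma_z;p_1,\dots,p_{2g})$, algebraically in $z$. This proves (2).
\end{proof}

\subsection{The curve $\Gamma$}

\begin{lemma}\label{lem:gamma}
We have $\Gamma=\Gamma_a$. Consequently $P=[a]$ and $\Lambda=\Lambda_a$.
\end{lemma}

\begin{proof}
Let $p\in C$ be general and $t=x(p)$. If $\omega\in H^0(K+N)$ vanishes at $p$ and $i(p)$, then $\omega/(x-t)$ has poles only along $N$. The residue theorem gives $\sum_j(a_j-t)^{-1}\Res_{p_j}\omega=0$. By \eqref{eq:residue}, the point of $\Gamma_a$ with parameter $t$ lies on the line through $p$ and $i(p)$. This line is not contained in $\PN$, because the annihilator of $\PN$ is $H^0(K)$, which has no base point at $p$.
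\end{proof}

\section{The theta map on a fiber}\label{sec:theta}

\subsection{A determinantal equation}

Let $M$ be a line bundle of degree $2g-1$, so that $h^0(M)=g$ and $h^1(M)=0$. Choose a basis $s_1,\dots,s_g$ of $H^0(M)$ and trivialize $M$ at each $p_j$. Define
\[
F_M(z)=\det\bigl(s_1(p_j),\dots,s_g(p_j),\;z_js_1(p_j),\dots,z_js_g(p_j)\bigr)_{1\leq j\leq2g}.
\]
The choices affect $F_M$ only by a non-zero constant. Let $\Rlin$ be the linear span of all the polynomials $F_M$.

\begin{lemma}\label{lem:det}
The map $z\mapsto\theta(E_z)$ is the map defined by $\Rlin$, followed by a linear embedding $\P(\Rlin^*)\hookrightarrow|2\Theta|$.
\end{lemma}

\begin{proof}
Let $L\in\Pic^{g-1}(C)$ and tensor \eqref{eq:Ez} by $M=L(D)$. The cohomology of $E_z\otimes L$ is computed by the map
\[
H^0(M)^{\oplus2}\longrightarrow M|_N,
\]
whose determinant is $\pm F_M(z)$. Using a Poincar\'e bundle, these maps form a morphism between two vector bundles of rank $2g$ on $\Pic^{g-1}(C)$ that do not depend on $z$. Its determinant $\Phi(z)$ is, by definition, the equation of $\theta(E_z)$. So $\Phi$ is a polynomial map with values in $H^0(2\Theta)$, and evaluation at $L$ pulls back under $\Phi$ to a non-zero constant times $F_M$. The evaluations span $H^0(2\Theta)^*$, so $\Phi^*$ maps $H^0(2\Theta)^*$ onto $\Rlin$.
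\end{proof}

\subsection{The linear system $\Rlin$}

\begin{lemma}\label{lem:rank}
We have $\Rlin\subset\Lambda_a$.
\end{lemma}

\begin{proof}
The polynomial $F_M$ is homogeneous of degree $g$ and has degree at most one in each $z_j$. Column operations show that it is translation invariant, so $F_M\in W$. At $z=a$, the columns of the matrix are the values along $N$ of the sections $s_k$ and $xs_k$ of $M(H)$. Since $h^0(M(H))=g+2$, the matrix has corank at least $g-2$ there. A determinant vanishes to order at least the corank.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\dim\Rlin\geq2^{g-1}$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,2g\}$ put $z_J=\prod_{j\in J}z_j$ and $p_J=\sum_{j\in J}p_j$. Let $|J|=g$. By Laplace expansion, $z_J$ occurs in $F_M$ if and only if neither $M(-p_J)$ nor $M(-p_{J^c})$ has a non-zero section.

Fix $q\in C$ with $x(q)\notin\{a_1,\dots,a_{2g},\infty\}$. For a set $S$ of $2s>0$ indices, put
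\[
M_S=\O\bigl((s-1)H+p_{S^c}+q\bigr).
\]
We claim that \emph{$z_J$ occurs in $F_{M_S}$ if and only if $|J\cap S|=s$}. Exchanging $J$ and $J^c$, we may assume $m=|J\cap S|\leq s$. We have
\[
M_S(-p_J)\cong\O\bigl((s-m-1)H+G\bigr),\qquad G=p_{S^c\setminus J}+i(p_{S\cap J})+q.
\]
If $m<s$, this bundle has a section. If $m=s$, then $G$ consists of $g+1$ points with distinct values of $x$, so $h^0(G-H)=h^0(gH-G)=0$ by Riemann--Roch. The same then holds for $J^c$, and the claim follows.

Now take any subset $I\subset\{1,\dots,g\}$ containing $1$. Put $s=|I|$ and $S=\{1,\dots,s\}\cup(s+I)$. By the claim, the lexicographically leading monomial of $F_{M_S}$ is $z_J$, where $J$ consists of the first $s$ elements of $S$ and the first $g-s$ elements of $S^c$. That is,
\[
J=\{1,\dots,s+g\}\setminus(s+I).
\]
The least positive integer missing from $J$ is $s+1$, so $J$ determines $s$, and then $I$. The $2^{g-1}$ choices of $I$ thus give elements of $\Rlin$ with distinct leading monomials.
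\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The map $D\mapsto\O(2D)$ is onto $\Pic^{2g}(C)$. So for general $D$ and general $N\in|2D|$, the divisor $N$ is a general effective divisor of degree $2g$, and $a$ is general. Lemmas \ref{lem:upper}, \ref{lem:rank} and \ref{lem:lower} then give $\Rlin=\Lambda_a$. We conclude by Lemmas \ref{lem:gamma} and \ref{lem:det}.
\end{proof}

\begin{remark}\label{rem:special}
With the two degree statements used in \cite{BF}, the birational form of Theorem \ref{th:A} needs neither Lemma \ref{lem:upper} nor Lemma \ref{lem:lower}. By Lemmas \ref{lem:det} and \ref{lem:rank}, the restriction of $\theta$ is $\ell\circ\kappa$ with $\ell$ linear. The map $\kappa$ has degree 2 for every center in $\M_{0,2g}$ \cite{kumar}, and the fibers of $\theta$ have at most two points \cite{DR,beauville88}. So $\ell$ maps the image of $\kappa$ birationally onto its own image. This holds for every admissible $N$, and thus covers every $D$ with $2D\not\sim gH$. If $2D\sim gH$, every $N$ is a sum of fibers of $x$, and the construction gives no point $P\in\M_{0,2g}$.
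\end{remark}

\section{The involution and the ramification locus}\label{sec:kummer}

Here we quote two classical results. The first was recalled in the introduction: $\theta$ induces an embedding of $\SU/i^*$ \cite{DR,beauville88}. Its ramification locus is therefore the fixed locus of $i^*$.

The second is Jacobi's description of hyperelliptic Jacobians, in the form of \cite[Th\'eor\`eme 1.4]{beauville90}. Put $f=\prod_j(x-a_j)$, so that $C_P$ is the curve $y^2=f(x)$. Let $\mathcal A$ be the variety of traceless $2\times2$ matrices of polynomials of degree at most $g$ with determinant $-f$. Then the quotient of $\mathcal A$ by conjugation is isomorphic to the complement of the theta divisor in $\Pic^{g-2}(C_P)$. A line bundle $\xi$ corresponds to the matrix of multiplication by $y$ on its direct image $\O_{\P^1}(-1)^2$.

Changing the sign of the matrix replaces $\xi$ by its hyperelliptic conjugate $K_{C_P}\otimes\xi^{-1}$. After translation by a theta characteristic, $\mathcal A/(\PGL_2\times\{\pm1\})$ is thus a dense open subset of $\Kum(C_P)$.

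\subsection{The involution on a fiber}

\begin{lemma}\label{lem:involution}
Let $z\in Z$. There is a $2\times2$ matrix $A$ of polynomials of degree at most $g$ with $\det A\in\CC^*f$ and $\im A(a_j)=z_j$ for all $j$. It is unique up to right multiplication by $\GL_2(\CC)$. If $z'_j=\ker A(a_j)$, then $i^*E_z\cong E_{z'}$.
\end{lemma}

\begin{proof}
Let $V\subset\O_{\P^1}^2$ be the sheaf of sections whose value at $a_j$ lies in $z_j$ for all $j$. It has degree $-2g$, and $h^0(V(g-1))=0$ by (ii). So $V\cong\O_{\P^1}(-g)^2$, and the matrices $A$ are exactly the isomorphisms $\O_{\P^1}(-g)^2\to V$.

On $C$, the sections of $i^*(E_{z'}(D))$ are the vectors with at most simple poles at the points $i(p_j)$ and polar parts in the lines $z'_j$. Multiplication by $A(x)$ removes these poles and produces values in $z_j$ at $p_j$. It therefore embeds $i^*(E_{z'}(D))$ in $E_z(gH-D)$. Both bundles have degree $2g$, so they are isomorphic. Since $gH-D\sim i^*D$, we get $i^*E_{z'}\cong E_z$.
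\end{proof}

\subsection{The fixed points}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $z\in Z$. By Lemmas \ref{lem:fiber} and \ref{lem:involution}, $E_z$ is fixed by $i^*$ if and only if $A$ can be chosen with $z'=z$. This means that every $A(a_j)$ is nilpotent. Since $\deg\tr A\leq g$, it is equivalent to $\tr A=0$. By (i), the stabilizer of $z$ in $\PGL_2$ is trivial, so such an $A$ is unique up to a scalar. We scale it to lie in $\mathcal A$, which determines it up to sign.

Conversely, let $A\in\mathcal A$. As $f$ has simple roots, each $A(a_j)$ is nilpotent of rank one. Put $z_j=\ker A(a_j)=\im A(a_j)$. Condition (ii) holds: for $s$ as in (ii), the vector $As$ has degree less than $2g$ and vanishes at every $a_j$, so $s=0$. Suppose that (i) fails, so that some $c\neq0$ lies in $z_j$ for all $j$ in a set $J$ of $g$ indices. Then $Ac=f_Jc'$, where $f_J=\prod_{j\in J}(x-a_j)$ and $c'$ is constant. We have $A^2=f\cdot\mathrm{Id}$, and $f$ is not a square. So $c,c'$ is a basis, in which
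\[
A=\begin{pmatrix}0&f/f_J\\ f_J&0\end{pmatrix}.
\]
Hence $z\in Z$ for all but finitely many conjugacy classes in $\mathcal A$.

It follows that $A\mapsto E_z$ induces a bijective morphism from a dense open subset of $\Kum(C_P)$ onto the fixed locus of $i^*$ in $p_D^{-1}(N)$. In particular this locus is non-empty and irreducible for every admissible $N$, so it lies in one of the finitely many components of the ramification locus. The set of $N$ for which it lies in a given component is constructible. For some component this set contains a dense open subset of $|2D|$, and that component is the one required.
\end{proof}

\section{The linear system on $\PN$}\label{sec:PN}

\begin{proof}[Proof of Theorem \ref{th:C}]
By Section \ref{sec:fibration}, the elements of $W$ are forms of degree $g$ on $\PN=\P(\CC^{2g}/\CC\one)$, and they define $h_N$. So $\kappa\circ h_N$ is defined by $\Lambda_a$. By Theorem \ref{th:A}, the same forms define the restriction of $\theta\circ f_D$.

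On the semistable locus of $\PD$, the map $\theta\circ f_D$ is given by forms of degree $g$ \cite[Theorem 2]{bertram}. Their restrictions will therefore span $\Lambda_a$ once we know that $\Lambda_a$ has no fixed component. Take $S=\{1,\dots,2g\}$ in the proof of Lemma \ref{lem:lower}. Then every monomial $z_J$ with $|J|=g$ occurs in $F_{M_S}$. In a non-trivial factorization of $F_{M_S}$, the two factors would be homogeneous in disjoint sets of variables. All the $J$ would then meet the first set in the same number of indices, which is absurd. So $F_{M_S}$ is irreducible. Since $\dim\Lambda_a>1$, there is no fixed component.
\end{proof}

For example, when $g=3$ the space $W$ has dimension 5 and embeds $\M_{0,6}^{\operatorname{GIT}}$ as the Segre cubic. The four determinants of Lemma \ref{lem:lower} have leading monomials $z_1z_2z_3$, $z_1z_2z_4$, $z_1z_2z_5$ and $z_1z_3z_4$. They span the hyperplanes through $P$, and $\theta$ restricts to the projection of the cubic from $P$ onto $\P^3$.

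\end{document}
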